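\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}
\setcounter{section}{-1}

\title[Non-commutative matrix integrals and a congruence]
{Graphical expansion of non-commutative matrix integrals
by a congruence modulo three}
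\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Mulase and Yu that expands a
Gaussian integral over a finite-dimensional real or complex von Neumann
algebra in ribbon graphs or M\"obius graphs, with weights depending only
on the topological type. The weight of each graph is computed directly,
without moves on graphs and without induction. The difficult case is that
of the quaternions. There the square of the weight is read off from
$\HH\otimes\HH\cong M_4(\R)$, and its sign from the fact that the weight
is congruent to $1$ modulo $3$. The counting formulas of Frobenius--Schur
and Mednykh follow.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The aim of this paper is to give a simple proof of the Feynman diagram
expansions that Mulase and Yu \cite{MY} obtained for integrals over a
finite-dimensional von Neumann algebra.

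Let $A$ be such an algebra, with trace $\la\;\ra$ and with a basis
$u_1,\dots,u_N$ orthonormal for the inner product $\la ab^*\ra$. Put
$$
\omega=\sum_p u_pu_p^*,\qquad
\eta=\sum_{p,q}u_pu_qu_p^*u_q^*,\qquad
\gamma=\sum_p u_p^2,
$$
the last only when $A$ is real, and define
\begin{equation}\label{eq:invariants}
A^{or}_{g,f}=\la\eta^g\omega^{f-1}\ra,\qquad
A^{nor}_{k,f}=\la\gamma^k\omega^{f-1}\ra .
\end{equation}
Write $\mathcal H_A$ for the space of self-adjoint elements. For a graph
$\Gamma$ with $v_j$ vertices of valence $j$, write
$t^\Gamma=\prod_jt_j^{v_j}$. When $A$ is complex, the theorem of
\cite{MY} is the identity of formal power series
\begin{equation}\label{eq:mainC}
\log\int_{\mathcal H_A}e^{-\frac12\la x^2\ra}\,
e^{\sum_j\frac{t_j}{j}\la x^j\ra}\,d\mu(x)
=\sum_{\substack{\Gamma\text{ connected}\\ \text{ribbon graph}}}
\frac{A^{or}_{g(\Gamma),f(\Gamma)}}{|\Aut_R\Gamma|}\;t^\Gamma .
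\end{equation}
When $A$ is real, it is
\begin{multline}\label{eq:mainR}
\log\int_{\mathcal H_A}e^{-\frac14\la x^2\ra}\,
e^{\sum_j\frac{t_j}{2j}\la x^j\ra}\,d\mu(x)\\
=\sum_{\substack{\Gamma\text{ connected orientable}\\ \text{M\"obius graph}}}
\frac{A^{or}_{g(\Gamma),f(\Gamma)}}{|\Aut_M\Gamma|}\;t^\Gamma
+\sum_{\substack{\Gamma\text{ connected non-orientable}\\ \text{M\"obius graph}}}
\frac{A^{nor}_{k(\Gamma),f(\Gamma)}}{|\Aut_M\Gamma|}\;t^\Gamma .
\end{multline}
Here $f$ is the number of faces, $g$ is the genus, and $k$ is the number
of cross-caps. The Lebesgue measure $d\mu$ is scaled so that each
integral equals $1$ at $t=0$.

Wick's formula expands the left sides with a weight $W_A(\Gamma)$ that is
a sum over labelings of the edges. The real task is to show that this
weight depends only on the topological type of $\Gamma$. Mulase and Yu
prove that it is unchanged by edge contraction, and then invoke Hatcher's
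connectivity theorem for triangulations \cite{Hatcher}. The lattice field
theories of \cite{FHK,KM} rest on a similar invariance under local moves.

One can instead split $A$ into matrix algebras, as is already suggested
in \cite{MY}. The work closest to ours is that of Snyder \cite{Snyder},
who does this for the state sum of a triangulated surface, and we follow
his outline. Additivity and multiplicativity of the weight, together with
the double-line count of 't~Hooft \cite{tHooft,BIZ}, reduce the problem
to the real algebras $\C$ and $\HH$. The first merely counts
orientations. All the difficulty is then in the formula
\begin{equation}\label{eq:quat}
W_\HH(\Gamma)=(-2)^{e-v+f}
\end{equation}
for a connected M\"obius graph with $v$ vertices, $e$ edges and $f$
faces, and above all in its sign.

Several proofs of this formula, or of equivalent sign rules, are known.
Mulase and Waldron \cite{MW} use Hatcher's theorem. Snyder chooses a
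maximal family of disjoint M\"obius strips, subdivides the triangulation
to fit it, and finds the parity of the family by Poincar\'e duality. Bryc
and Pierce \cite{BP} argue by induction, with four kinds of edge removal,
following the faces through each. Redelmeier \cite{Red} computes signs of
permutations attached to pairings. Gurau and Keppler \cite{GK} slide
edges until the graph is in a normal form.

Our contribution is a proof of \eqref{eq:quat} in two observations.
\begin{enumerate}
\item Since $\HH\otimes\HH\cong M_4(\R)$, the double-line count gives
$W_\HH(\Gamma)^2=4^{e-v+f}$.
\item The cyclic permutation of $\qi,\qj,\qk$ acts on the labelings with
a single fixed point, so $W_\HH(\Gamma)\equiv1\pmod 3$.
\end{enumerate}
Only one square root of $4^{e-v+f}$ is congruent to $1$ modulo $3$, and it
is $(-2)^{e-v+f}$. The isomorphism in (1) is classical, and counting
fixed points modulo a prime is an old device, familiar from McKay's proof
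of Cauchy's theorem \cite{McKay}. We know of no earlier use of the two
together for this purpose.

With this argument the proof of \eqref{eq:mainC} and \eqref{eq:mainR}
never cuts, contracts or subdivides a graph, and topological invariance
is a consequence of a closed formula. It quotes two textbook results:
Wick's formula, and the decomposition of a matrix $*$-algebra into full
matrix algebras. Mulase and Yu need the latter only for their
applications, whereas we use it from the start.

Section~\ref{sect:graphs} fixes the conventions for graphs.
Section~\ref{sect:complex} treats the steps common to both ground fields
and proves \eqref{eq:mainC}. Section~\ref{sect:real} proves
\eqref{eq:quat} and \eqref{eq:mainR}. In Section~\ref{sect:groups} we
specialize to group algebras and recover the formulas of Frobenius--Schur
\cite{FS} and Mednykh \cite{Med}.

\section{Ribbon and M\"obius graphs as gluings of discs}
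\label{sect:graphs}

Fix non-negative integers $v_1,v_2,\dots$, almost all zero. For each $j$,
take $v_j$ oriented discs, each with $j$ disjoint arcs marked on its
boundary. The discs are the \emph{vertices}, the marked arcs are the
\emph{half-edges}, and the arcs between them are the \emph{corners}. Each
half-edge has a corner before it and a corner after it.

A \emph{gluing} $\Gamma$ is a partition of the half-edges into pairs,
called \emph{edges}, each declared \emph{straight} or \emph{twisted}. We
attach a band along each edge, compatibly with the orientations of the
discs exactly when the edge is straight. The boundary circles of the
result are the \emph{faces}. Capping them gives a closed surface
$S_\Gamma$ with Euler characteristic $\chi=v-e+f$. Faces and orientations
are read from the gluing as follows.
\begin{itemize}
\item[(F)] A straight edge joins the corner before each of its ends to
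the corner after the other end. A twisted edge joins the two corners
before its ends, and also the two corners after them. The faces are the
classes of corners under these identifications.
\item[(O)] An orientation of $S_\Gamma$ is a choice of a sign at each
vertex, equal at the two ends of every straight edge and opposite at the
two ends of every twisted edge. A connected gluing has either two
orientations or none.
\end{itemize}
For connected $\Gamma$ we write $\chi=2-2g$ in the orientable case and
$\chi=2-k$ otherwise. The \emph{type} of $\Gamma$ consists of its
orientability and the numbers $\chi$ and $f$. It determines $v-e=\chi-f$.

\begin{Def}\label{def:graphs}
Rotations of the discs and permutations of discs of equal valence form a
group of order $\prod_jv_j!\,j^{v_j}$, which acts on the gluings with all
edges straight. An orbit is a \emph{ribbon graph}, and its stabilizer is
$\Aut_R\Gamma$. Allowing reflections of the discs as well gives a group
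of order $\prod_jv_j!\,(2j)^{v_j}$, which acts on all gluings. An orbit
is a \emph{M\"obius graph}, and its stabilizer is $\Aut_M\Gamma$.
\end{Def}

Reflecting a disc is the vertex flip of \cite{MW,MY}. It reverses the
cyclic order at that vertex and changes the twist of every edge with
exactly one end there. The dihedral group of a disc acts on the $2j$
endpoints of its half-edges, so it has order $2j$ also for $j=1,2$. Thus
an automorphism records whether it reverses each disc, as in \cite{MW}.

A gluing with one vertex can be written as a cyclic word, in which a
straight edge appears as $a,a^*$ and a twisted edge as $a,a$. The empty
word stands for a bare disc, with one corner and one face. The bare disc
does not occur in the expansions, but everything we prove about weights
applies to it.

\begin{lem}\label{lem:standard}
For $g\ge0$ and $k,f\ge1$, the one-vertex gluings
\begin{align*}
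\Gamma^{or}_{g,f}&=a_1b_1a_1^*b_1^*\cdots a_gb_ga_g^*b_g^*\;
c_1c_1^*\cdots c_{f-1}c_{f-1}^*,\\
\Gamma^{nor}_{k,f}&=a_1a_1\cdots a_ka_k\;c_1c_1^*\cdots c_{f-1}c_{f-1}^*
\end{align*}
have $f$ faces. The first is orientable of genus $g$, and the second is
non-orientable with $k$ cross-caps.
\end{lem}

\begin{proof}
By (F), the corner inside a block $cc^*$ is a face by itself, and the two
corners bounding that block are joined. Rule (F) also joins all three
corners that meet a block $aa$, and all five that meet a block
$aba^*b^*$. Adjacent blocks share a corner, so there is exactly one
further face. Counting edges gives $\chi=2-2g$ and $\chi=2-k$
respectively, and (O) decides orientability.
\end{proof}

\section{Weights of graphs and the complex expansion}
\label{sect:complex}

Until Theorem~\ref{thm:C}, the ground field $\K$ may be $\R$ or $\C$.
Twisted edges are allowed only when $\K=\R$.

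\begin{Def}
A \emph{finite-dimensional von Neumann algebra} over $\K$ is a
finite-dimensional unital $\K$-algebra $A$ with a conjugate-linear
involution $*$ and a linear map $\la\;\ra:A\to\K$ such that
$$
(ab)^*=b^*a^*,\qquad \la ab\ra=\la ba\ra,\qquad
\la a^*\ra=\overline{\la a\ra},\qquad \la aa^*\ra>0\ \text{ for }a\ne0 .
$$
\end{Def}

We do not need the normalization $\la1\ra=1$ of \cite{MY}. For an
orthonormal basis $\{u_p\}$, set
$$
\Omega=\sum_pu_p\otimes u_p^*,\qquad\text{and, if }\K=\R,\qquad
\Omega'=\sum_pu_p\otimes u_p .
$$
Expanding $b$, or $b^*$, in the basis gives
\begin{equation}\label{eq:dual}
\sum_p\la au_p\ra\la bu_p^*\ra=\la ab\ra,\qquad
\sum_p\la au_p\ra\la bu_p\ra=\la ab^*\ra ,
\end{equation}
the second for $\K=\R$. The bilinear form $\la ab\ra$ is non-degenerate,
so \eqref{eq:dual} determines $\Omega$ and $\Omega'$. Both are therefore
symmetric and independent of the basis. In particular, the elements
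$\omega,\eta,\gamma$ are unchanged if we use the orthonormal basis
$\{u_p^*\}$, as is done in some formulas of \cite{MY}.

\begin{Def}
A \emph{labeling} of a gluing $\Gamma$ assigns a basis element $u$ to
each edge. Write $u$ on one end of the edge. On the other end write $u^*$
if the edge is straight, and $u$ if it is twisted. The \emph{weight} of
$\Gamma$ is
$$
W_A(\Gamma)=\sum_{\text{labelings}}\ \prod_{\text{vertices}}
\big\la\text{product of the labels at the vertex, in cyclic order}\big\ra .
$$
\end{Def}

This inserts $\Omega$ on each straight edge and $\Omega'$ on each twisted
edge, so it does not depend on the basis or on the choice of ends. It is
also unchanged by a vertex flip. Indeed, for $\K=\R$ we have
$\la a_1\cdots a_j\ra=\la a_j^*\cdots a_1^*\ra$, and applying $*$ to
either tensor factor exchanges $\Omega$ and $\Omega'$. So the weight is a
function of the ribbon or M\"obius graph. Directly from the definition,
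\begin{equation}\label{eq:standard}
W_A(\Gamma^{or}_{g,f})=A^{or}_{g,f},\qquad
W_A(\Gamma^{nor}_{k,f})=A^{nor}_{k,f}.
\end{equation}

Let $m=1$ if $\K=\C$ and $m=2$ if $\K=\R$. Let $\E$ be the expectation
for the probability measure on $\mathcal H_A$ proportional to
$e^{-\la x^2\ra/2m}dx$. The integrals in \eqref{eq:mainC} and
\eqref{eq:mainR} are, by definition, the series
\begin{equation}\label{eq:Z}
Z_A(t)=\sum_{v_1,v_2,\dots}\ \prod_j\frac{t_j^{v_j}}{v_j!\,(mj)^{v_j}}\;
\E\prod_j\la x^j\ra^{v_j}.
\end{equation}
Their expansion in graphs is the standard one \cite{BIZ}.

\begin{prop}\label{prop:wick}
We have
$$
\log Z_A(t)=\sum_{\Gamma\text{ connected}}
\frac{W_A(\Gamma)}{|\Aut\Gamma|}\,t^\Gamma ,
$$
where the sum is over ribbon graphs if $\K=\C$ and over M\"obius graphs
if $\K=\R$.
\end{prop}

\begin{proof}
The form $\la ab\ra$ is a Euclidean inner product on $\mathcal H_A$, so
$\E\la ax\ra\la bx\ra=m\la ab\ra$ for $a,b\in\mathcal H_A$. If $\K=\C$,
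this extends by bilinearity to $A=\mathcal H_A\oplus i\mathcal H_A$. If
$\K=\R$, then $\la ax\ra=\la a^*x\ra$, and replacing arbitrary $a,b$ by
their self-adjoint parts gives
$\E\la ax\ra\la bx\ra=\la ab\ra+\la ab^*\ra$. By \eqref{eq:dual},
$$
\E(x\otimes x)=\Omega\quad(\K=\C),\qquad
\E(x\otimes x)=\Omega+\Omega'\quad(\K=\R).
$$
Wick's formula \cite[Ch.~1]{Janson} says that, for a centered Gaussian
vector $x$ and a multilinear function $F$, the mean of $F(x,\dots,x)$ is
the sum over all pairings of the arguments of $F$ with $\E(x\otimes x)$
inserted in each pair. Hence $\E\prod_j\la x^j\ra^{v_j}$ is the sum of
$W_A(\Gamma)$ over all gluings of the given discs.

The denominator in \eqref{eq:Z} is the order of the group in
Definition~\ref{def:graphs}. Collecting gluings into orbits gives
$Z_A=\sum_\Gamma W_A(\Gamma)\,t^\Gamma/|\Aut\Gamma|$, summed over all
graphs. Both $W_A(\Gamma)$ and $t^\Gamma$ are multiplicative over
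components. A graph made of $r_i$ copies of distinct connected graphs
$\Gamma_i$ has $\prod_ir_i!\,|\Aut\Gamma_i|^{r_i}$ automorphisms. So
$Z_A$ is the exponential of the sum over connected graphs.
\end{proof}

Direct sums and tensor products of von Neumann algebras carry the sum and
the product of the traces. The next lemma is the version for graphs of
the rules used in \cite{Snyder}.

\begin{lem}\label{lem:rules}
Let $\Gamma$ be connected. Then:
\begin{enumerate}
\item $W_{A\oplus B}(\Gamma)=W_A(\Gamma)+W_B(\Gamma)$;
\item $W_{A\otimes B}(\Gamma)=W_A(\Gamma)\,W_B(\Gamma)$;
\item $W_A(\Gamma)=s^{v-e}n^f$ for $A=M_n(\K)$ with trace $s\tr$, where
$s>0$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), use the union of orthonormal bases of $A$ and $B$. A vertex with
labels from both summands contributes zero. As $\Gamma$ is connected, a
non-zero term takes all its labels from one summand.

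For (2), use the product basis. Each vertex factor splits into a factor
for $A$ and a factor for $B$.

For (3), use the basis $U/\sqrt s$, where $U$ runs over the matrix units.
This produces a factor $s$ for each vertex and $s^{-1}$ for each edge.
Write out the matrix trace at each vertex by placing an index from
$\{1,\dots,n\}$ on each corner. A half-edge then contributes the $(p,q)$
entry of its label, where $p$ is the index before it and $q$ the index
after it. Summing over the label of an edge gives
$$
\sum_UU_{pq}(U^*)_{p'q'}=\delta_{pq'}\delta_{qp'}
\qquad\text{or}\qquad
\sum_UU_{pq}U_{p'q'}=\delta_{pp'}\delta_{qq'},
$$
according as the edge is straight or twisted. These are the
identifications (F), so one free index remains for each face.
\end{proof}

We now use the structure theorem for matrix $*$-algebras; see
\cite[\S I.11]{Takesaki} for $\K=\C$ and \cite{Goodearl,Li} for $\K=\R$.
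\emph{A unital subalgebra of $M_N(\K)$ closed under conjugate
transposition is $*$-isomorphic to a direct sum of algebras $M_n(D)$,
each with conjugate transposition as its involution. Here $D=\C$ if
$\K=\C$, and $D\in\{\R,\C,\HH\}$ if $\K=\R$.}
It applies to $A$ acting on itself by left multiplication, because the
adjoint of multiplication by $a$ is multiplication by $a^*$. Thus
\begin{equation}\label{eq:blocks}
A\cong\bigoplus_\lambda M_{n_\lambda}(D_\lambda).
\end{equation}
The trace of $A$ vanishes on commutators, so on each summand it is a
$\K$-linear function of $\tr X\in D_\lambda$. If $\K=\C$, it is therefore
$s_\lambda\tr X$. If $\K=\R$, it is also invariant under $*$, so it is
$s_\lambda\re\tr X$. In both cases $s_\lambda>0$ by positivity.

\begin{thm}[Mulase--Yu]\label{thm:C}
The expansion \eqref{eq:mainC} holds for every finite-dimensional complex
von Neumann algebra.
\end{thm}

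\begin{proof}
By \eqref{eq:blocks} and Lemma~\ref{lem:rules}, a connected ribbon graph
has weight
\begin{equation}\label{eq:closedC}
W_A(\Gamma)=\sum_\lambda s_\lambda^{\chi-f}\,n_\lambda^f .
\end{equation}
This depends only on the type of $\Gamma$. By Lemma~\ref{lem:standard}
and \eqref{eq:standard}, it equals $W_A(\Gamma^{or}_{g,f})=A^{or}_{g,f}$.
Now apply Proposition~\ref{prop:wick}.
\end{proof}

\section{Quaternions and the real expansion}
\label{sect:real}

In this section $\K=\R$ and $\Gamma$ is a connected M\"obius graph. We
regard $\R$, $\C$ and $\HH$ as real von Neumann algebras with trace
$\re$. Their orthonormal bases are $\{1\}$, $\{1,\qi\}$ and
$\{1,\qi,\qj,\qk\}$. Clearly $W_\R(\Gamma)=1$. The value for $\C$ appears
in \cite{MW}, and its interpretation by orientations in \cite{Snyder}.

\begin{lem}\label{lem:C}
Let $o(\Gamma)\in\{0,2\}$ be the number of orientations of $S_\Gamma$.
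Then $W_\C(\Gamma)=2^{e-v}\,o(\Gamma)$.
\end{lem}

\begin{proof}
Expand $\re z=\frac12(z+\bar z)$ at every vertex. This gives $2^{-v}$
times a sum over choices of a sign at each vertex, where a minus sign
conjugates all labels at that vertex. Since $\C$ is commutative, the sum
over labelings now factors over the edges. An edge contributes
$1+\qi\bar\qi=2$ if the signs at its ends satisfy (O), and $1+\qi^2=0$
otherwise.
\end{proof}

\begin{prop}\label{prop:H}
$W_\HH(\Gamma)=(-2)^{e-v+f}$.
\end{prop}

\begin{proof}
\emph{The square.} Let $a\otimes b$ act on $\HH=\R^4$ by
$y\mapsto ay\bar b$. This is a homomorphism $\HH\otimes\HH\to M_4(\R)$,
and it takes $\bar a\otimes\bar b$ to the transposed map. For
$a,b\in\{1,\qi,\qj,\qk\}$ the matrix is a signed permutation matrix. Its
diagonal is zero if $a\ne b$, and consists of $1,1,-1,-1$ if $a=b\ne1$.
So its trace is $4\re a\,\re b$. The homomorphism is therefore an
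isometry when $M_4(\R)$ has the trace $\frac14\tr$, and it is an
isomorphism by dimension. Parts (2) and (3) of Lemma~\ref{lem:rules} give
$$
W_\HH(\Gamma)^2=W_{\HH\otimes\HH}(\Gamma)=4^{e-v+f}.
$$

\emph{The sign.} Every labeling by $1,\qi,\qj,\qk$ contributes $0$ or
$\pm1$ to $W_\HH(\Gamma)$. The automorphism
$\qi\mapsto\qj\mapsto\qk\mapsto\qi$ of $\HH$ commutes with conjugation
and preserves $\re$. Hence it permutes the labelings and preserves their
contributions. It fixes the labeling of every edge by $1$, which
contributes $1$, and all other orbits have three elements. Thus
$$
W_\HH(\Gamma)\equiv1\pmod3 .
$$
The exponent $e-v+f$ is non-negative because $\Gamma$ is connected. Since
$-2\equiv1\pmod 3$, the two displays force
$W_\HH(\Gamma)=(-2)^{e-v+f}$.
\end{proof}

\begin{thm}[Mulase--Yu]\label{thm:R}
The expansion \eqref{eq:mainR} holds for every finite-dimensional real
von Neumann algebra.
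\end{thm}

\begin{proof}
The summand $M_n(D)$ of \eqref{eq:blocks}, with trace $s\re\tr$, is the
tensor product of $(M_n(\R),s\tr)$ and $(D,\re)$. Its weight is
$s^{v-e}n^fW_D(\Gamma)$ by Lemma~\ref{lem:rules}. Add the summands and
insert Lemma~\ref{lem:C} and Proposition~\ref{prop:H}:
\begin{multline}\label{eq:closedR}
W_A(\Gamma)=\sum_{D_\lambda=\R}s_\lambda^{\chi-f}n_\lambda^f
+o(\Gamma)\sum_{D_\lambda=\C}\Big(\frac{s_\lambda}2\Big)^{\chi-f}n_\lambda^f\\
+\sum_{D_\lambda=\HH}\Big(-\frac{s_\lambda}2\Big)^{\chi-f}(-2n_\lambda)^f .
\end{multline}
This depends only on the type of $\Gamma$. By Lemma~\ref{lem:standard}
and \eqref{eq:standard}, it equals $A^{or}_{g,f}$ if $\Gamma$ is
orientable and $A^{nor}_{k,f}$ if it is not.
Proposition~\ref{prop:wick} completes the proof.
\end{proof}

\begin{ex}
For $M_n(\R)$ with trace $n\tr$ the weight is $n^\chi$. For $M_n(\HH)$
with trace $4n\re\tr$ it is $(-2n)^\chi$. This is the duality between the
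Gaussian orthogonal and symplectic ensembles found in \cite{MW}.
\end{ex}

\begin{rem}
The versions of the expansions in \cite{MY} with two parameters
$\alpha>0$ and $\beta$ follow by substituting $\beta\alpha^{-j/2}t_j$ for
$t_j$. This multiplies the term of $\Gamma$ by $\alpha^{-e}\beta^v$.
\end{rem}

\section{Counting homomorphisms from surface groups}
\label{sect:groups}

Let $G$ be a finite group. Give $A=\K[G]$ the involution with
$w^*=w^{-1}$ for $w\in G$, and take the character of the regular
representation as its trace. The elements $w/\sqrt{|G|}$ form an
orthonormal basis, so
$$
\omega=1,\qquad
\eta=|G|^{-2}\sum_{a,b\in G}aba^{-1}b^{-1},\qquad
\gamma=|G|^{-1}\sum_{a\in G}a^2 .
$$
The trace of an element of $A$ is $|G|$ times its coefficient at the
identity. Hence $\la\eta^g\ra$ is $|G|^{1-2g}$ times the number of
solutions of $[a_1,b_1]\cdots[a_g,b_g]=1$ in $G$. Likewise
$\la\gamma^k\ra$ is $|G|^{1-k}$ times the number of solutions of
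$a_1^2\cdots a_k^2=1$. These equations are the usual presentations of the
surface groups. Theorems~\ref{thm:C} and~\ref{thm:R} therefore give the
generating functions of \cite{MY}.

\begin{thm}
With this trace,
$$
\log Z_{\K[G]}(t)=\sum_{\Gamma\text{ connected}}
\frac{|G|^{\chi(S_\Gamma)-1}\,|\Hom(\pi_1(S_\Gamma),G)|}{|\Aut\Gamma|}\;
t^\Gamma ,
$$
where the sum is over ribbon graphs if $\K=\C$ and over M\"obius graphs
if $\K=\R$.
\end{thm}

The same weights are given by \eqref{eq:closedC} and \eqref{eq:closedR}.
The regular character is the trace of left multiplication, so
$s_\lambda=n_\lambda\dim_\K D_\lambda$. Let $\hat G$ be the set of
irreducible complex representations of $G$. For a closed connected
orientable surface $S$, formula \eqref{eq:closedC} becomes Mednykh's
formula
$$
|G|^{\chi(S)-1}|\Hom(\pi_1(S),G)|=\sum_{V\in\hat G}(\dim V)^{\chi(S)} .
$$

For a non-orientable $S$ we use $\R[G]$. Its summands $M_n(\R)$
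correspond to the $V\in\hat G$ with Frobenius--Schur indicator $\nu(V)=1$
and dimension $n$. Its summands $M_n(\HH)$ correspond to those with
$\nu(V)=-1$ and dimension $2n$ \cite[\S13.2]{Serre}. The summands
$M_n(\C)$ contribute nothing, since $o(\Gamma)=0$. Thus
\eqref{eq:closedR} becomes the formula of Frobenius and Schur,
$$
|G|^{\chi(S)-1}|\Hom(\pi_1(S),G)|
=\sum_{\nu(V)=1}(\dim V)^{\chi(S)}+\sum_{\nu(V)=-1}(-\dim V)^{\chi(S)} .
$$

\begin{thebibliography}{99}

\bibitem{BIZ}
D.~Bessis, C.~Itzykson and J.-B.~Zuber,
\emph{Quantum field theory techniques in graphical enumeration},
Adv. in Appl. Math. \textbf{1} (1980), 109--157.

\bibitem{BP}
W.~Bryc and V.~Pierce,
\emph{Duality of real and quaternionic random matrices},
Electron. J. Probab. \textbf{14} (2009), 452--476.

\bibitem{FS}
G.~Frobenius and I.~Schur,
\emph{\"Uber die reellen Darstellungen der endlichen Gruppen},
Sitzungsber. K\"onigl. Preuss. Akad. Wiss. (1906), 186--208.

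\bibitem{FHK}
M.~Fukuma, S.~Hosono and H.~Kawai,
\emph{Lattice topological field theory in two dimensions},
Comm. Math. Phys. \textbf{161} (1994), 157--175.

\bibitem{Goodearl}
K.~R.~Goodearl,
\emph{Notes on real and complex $C^*$-algebras}, Shiva, 1982.

\bibitem{GK}
R.~Gurau and H.~Keppler,
\emph{Duality of orthogonal and symplectic random tensor models},
arXiv:2207.01993.

\bibitem{Hatcher}
A.~Hatcher, \emph{On triangulations of surfaces},
Topology Appl. \textbf{40} (1991), 189--194.

\bibitem{tHooft}
G.~'t~Hooft, \emph{A planar diagram theory for strong interactions},
Nuclear Phys. B \textbf{72} (1974), 461--473.

\bibitem{Janson}
S.~Janson, \emph{Gaussian Hilbert spaces},
Cambridge University Press, 1997.

\bibitem{KM}
V.~Karimipour and A.~Mostafazadeh,
\emph{Lattice topological field theory on non-orientable surfaces},
arXiv:hep-th/9508041.

\bibitem{Li}
B.~Li, \emph{Real operator algebras}, World Scientific, 2003.

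\bibitem{McKay}
J.~H.~McKay, \emph{Another proof of Cauchy's group theorem},
Amer. Math. Monthly \textbf{66} (1959), 119.

\bibitem{Med}
A.~D.~Mednykh,
\emph{Determination of the number of nonequivalent coverings over a
compact Riemann surface}, Soviet Math. Dokl. \textbf{19} (1978), 318--320.

\bibitem{MW}
M.~Mulase and A.~Waldron,
\emph{Duality of orthogonal and symplectic matrix integrals and
quaternionic Feynman graphs}, arXiv:math-ph/0206011.

\bibitem{MY}
M.~Mulase and J.~T.~Yu,
\emph{Non-commutative matrix integrals and representation varieties of
surface groups in a finite group}, arXiv:math/0211127.

\bibitem{Red}
C.~E.~I.~Redelmeier,
\emph{Explicit multi-matrix topological expansion for quaternionic random
matrices}, arXiv:1412.0646.

\bibitem{Serre}
J.-P.~Serre, \emph{Linear representations of finite groups},
Springer, 1977.

\bibitem{Snyder}
N.~Snyder,
\emph{Mednykh's formula via lattice topological quantum field theories},
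arXiv:math/0703073.

\bibitem{Takesaki}
M.~Takesaki, \emph{Theory of operator algebras I}, Springer, 1979.

\end{thebibliography}

\end{document}
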